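\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\C{\mathbb C}

\begin{document}

\title{A short proof of the Jordan type theorem\\ of Nikolov and Pyber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikolov and Pyber proved that a finite complex linear group of degree $k$
acts with abelian kernel on at most $c_0k^2$ points, for a constant
$c_0<10^{10}$. We give a short proof, with the optimal value of $c_0$.

For a primitive group the action is simply conjugation on a family of
subgroups. A count of subgroups of prime order replaces the theory of
extraspecial groups and their automorphisms, and the generalised Fitting
subgroup is not needed.
\end{abstract}

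\setcounter{section}{-1}
\section{Introduction}

A set of group elements is \emph{product-free} if it contains no $x,y,z$ with
$xy=z$. Babai and S\'os \cite{BS} asked whether such a set can always be found
occupying a fixed positive proportion of a finite group.

Subgroups of small index are a source of examples. Kedlaya \cite{Ke} showed
that a proper subgroup of index $m$ in a group of order $n$ gives rise to a
product-free set of size at least $cn/\sqrt m$, where $c>0$ is absolute.
In the other direction, Gowers \cite{Gow} proved that product-free sets have
at most $n/k^{1/3}$ elements when all non-trivial representations have degree
at least $k$. This settled the problem of Babai and S\'os in the negative.

Gowers asked whether his theorem has a converse with polynomial bounds.
Nikolov and Pyber showed that it does, by proving a new form of Jordan's
theorem \cite[Theorem 4]{NP}. That result is the subject of this note. (The
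Waring type theorem of \cite{NP} is independent of it and is not considered
here.) We prove it in the following form.

\begin{thm}\label{main}
Put
\[
c_0=\frac{97239461142009186000}{196883^2},\qquad\text{so that}\qquad
2.5\cdot10^9<c_0<2.51\cdot 10^9 .
\]
Every finite subgroup of $GL(k,\C)$ acts on some set of at most $c_0k^2$
points with abelian kernel. No smaller constant has this property.
\end{thm}

The image of an irreducible representation of degree $k\ge2$ is nonabelian, so
in such an action it moves a point. Taking the stabiliser of this point we
recover \cite[Corollary 5]{NP}.

\begin{cor}\label{index}
If $k\geq2$ is the degree of an irreducible character of a finite group, then
some proper subgroup has index at most $c_0k^2$. \hfill$\square$
\end{cor}

The proof in \cite{NP} analyses the generalised Fitting subgroup of a
primitive linear group. It uses the structure of the normal $p$-subgroups,
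the automorphism groups of three families of groups of symplectic type,
Griess's splitting theorem \cite{Gr} for odd $p$, a separate construction for
$p=2$, and the automorphisms of central products of quasisimple groups.

We use none of these. We look only at the socle of the group modulo its
scalars. The point is that the abelian part of this socle acts faithfully on
\emph{subgroups} of prime order $p$, formed after rescaling the matrices.
Rescaling costs a factor $p$, and passing from elements to subgroups gains a
factor $p-1$. The total loss is a factor of at most $2$, for every prime
(Lemma~\ref{cyclic}).

The reduction to primitive groups and the use of a tensor decomposition are
retained from \cite{NP}. So is the comparison of parabolic subgroups with the
Landazuri--Seitz bounds, which is the main case of our one application of the
classification of finite simple groups (CFSG). This comparison is left to
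inspection in \cite{NP}, and we write it out in Section~\ref{simple}.
The extremal role of the Monster was also noticed in \cite{NP}.

\section{Bounds for linear groups}\label{linear}
\renewcommand{\thethm}{\thesection.\arabic{thm}}
\setcounter{thm}{0}

We begin with two lemmas. The first is classical \cite[Theorem 2.31]{Is}.
See \cite[Lemma 2.1]{Ro} for another use of it in connection with Jordan's
theorem.

\begin{lem}\label{trace}
Let $A\le GL(d,\C)$ be finite and irreducible, with centre $Z$. If $A/Z$ is
abelian, then $|A:Z|=d^2$.
\end{lem}

\begin{proof}
The elements of $Z$ are scalars. Each $a\in A\setminus Z$ is conjugate in $A$
to $\zeta a$ for some scalar $\zeta\ne1$, and so has trace zero. Hence
$|A|=\sum_{a\in A}|\mathrm{tr}\,a|^2=d^2|Z|$.
\end{proof}

The second takes the place of \cite[Proposition 2.1]{NP}. For $2$-groups it is
close to the action on non-central elements used there, and to Lee's
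permutation representation of the projective Clifford group \cite{Le}.

\begin{lem}\label{cyclic}
Let $A\le GL(k,\C)$ be a finite group whose centre $Z$ consists of scalars.
Suppose that $A/Z$ is abelian and generated by elements of prime order.
Let $\Omega_0$ be the set of non-scalar subgroups of prime order of the group
$\C^*A$. Then
\[
|\Omega_0|\le 2(|A:Z|-1),
\]
and every $b\in A\setminus Z$ acts non-trivially on $\Omega_0$ by conjugation.
\end{lem}

\begin{proof}
A non-scalar element $\lambda a$ of $\C^*A$ can have prime order $p$ only if
$aZ$ has order $p$. In that case $a^p$ is a scalar, so $\C^*a$ contains
exactly $p$ elements of order $p$. Each subgroup of order $p$ has $p-1$
generators. Thus a coset $aZ$ of order $p$ contributes $p/(p-1)\le2$ to
$|\Omega_0|$, which gives the bound.

As $b$ is not central, it fails to commute with some $a\in A$ for which $aZ$
has prime order $p$. Choose $x\in\C^*a$ of order $p$. Then $b^{-1}xb=\zeta x$
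for a scalar $\zeta\ne1$. The group $\langle x\rangle\in\Omega_0$ contains no
scalar other than $1$, so it does not contain $\zeta x$. Hence $b$ moves
$\langle x\rangle$.
\end{proof}

Let $L$ be a nonabelian finite simple group. Write $R_0(L)$ for the least
$d$ such that $L$ embeds in $PGL(d,\C)$, and $s(L)$ for the least size of an
orbit of $\Aut(L)$ on the subgroups $H$ with $1<H<L$. The following variant of
\cite[Proposition 2.2]{NP} is proved in Section~\ref{simple}.

\begin{prop}\label{cfsg}
We have $s(L)\le c_0R_0(L)^2$.
\end{prop}

Call a finite group $G\le GL(V)$ \emph{primitive} if $V$ is not the direct sum
of two or more non-zero subspaces permuted by $G$, transitively or not.
The isotypic components of a normal subgroup are permuted by $G$. So if $G$ is
primitive, each normal subgroup has just one such component. In particular,
abelian normal subgroups consist of scalars.

\begin{thm}\label{prim}
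Let $G\le GL(V)$ be finite and primitive, let $k=\dim V$, and let $Z$ be the
group of scalars in $G$. Then $G/Z$ acts faithfully on a set of at most
$c_0k^2$ points.
\end{thm}

\begin{proof}
We may assume that $G\ne Z$. Write the socle of $G/Z$ as
\[
A/Z\times L_1\times\dots\times L_t\qquad(t\ge0).
\]
Here $A/Z$ is the product of the abelian minimal normal subgroups, and the
groups $L_i=N_i/Z$ are the simple direct factors of the nonabelian ones.
Since $Z(A)$ is abelian and normal in $G$, it equals $Z$. Thus
Lemma~\ref{cyclic} applies to $A$. Let $\Omega_0$ be the set defined there.

For each isomorphism type of nonabelian simple group $L$, fix an
$\Aut(L)$-orbit of $s(L)$ proper non-trivial subgroups. If $L_i\cong L$, let
$\Omega_i$ be its image under an isomorphism $L\to L_i$. This does not depend
on the isomorphism chosen. Therefore $G/Z$ acts by conjugation on the disjoint
union
\[
\Omega=\Omega_0\sqcup\Omega_1\sqcup\dots\sqcup\Omega_t .
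\]
The group $A/Z$ acts faithfully on $\Omega_0$ by Lemma~\ref{cyclic}. Each
$L_i$ acts non-trivially on $\Omega_i$, whose members are not normal in $L_i$.
So the kernel contains no minimal normal subgroup of $G/Z$, and the action is
faithful.

It remains to bound $|\Omega|$. The groups $A,N_1,\dots,N_t$ centralise one
another. Indeed, if $y$ lies in one of them other than $N_i$, then
$x\mapsto[x,y]$ induces a homomorphism $L_i\to Z$, which must be trivial.
Their product is normal in $G$, so $V$ is a sum of copies of one irreducible
module for this product. Viewed as a module for
$A\times N_1\times\dots\times N_t$, that module has the form
$W_0\otimes\dots\otimes W_t$ with irreducible factors
\cite[Theorem 4.21]{Is}. Put $d_i=\dim W_i$, so that $d_0\cdots d_t\le k$.

As an $A$-module $V$ is a sum of copies of $W_0$. Hence $A$ is faithful on
$W_0$, and $|A:Z|=d_0^2$ by Lemma~\ref{trace}. Likewise, as an $N_i$-module
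$V$ is a sum of copies of $W_i$, so only the elements of $Z$ act on $W_i$ as
scalars. Hence $d_i\ge R_0(L_i)\ge2$ for $i\geq1$. Lemma~\ref{cyclic} and
Proposition~\ref{cfsg} now give
\[
|\Omega|\le 2(d_0^2-1)+c_0\sum_{i=1}^t d_i^2
\le c_0\Bigl(d_0^2-1+\prod_{i=1}^t d_i^2\Bigr)
\le c_0\prod_{i=0}^t d_i^2\le c_0k^2 . \qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Let $G\le GL(V)$ be finite. We use induction on $k=\dim V$. By
Theorem~\ref{prim} we may suppose that $G$ permutes the summands of a
decomposition $V=V_1\oplus\dots\oplus V_r$, where $r\ge2$ and
$k_j=\dim V_j>0$.

Choose one summand $V_i$ from each orbit, and let $G_i$ be its stabiliser.
By induction the image of $G_i$ in $GL(V_i)$ acts with abelian kernel on a
non-empty set $\Delta_i$ of size at most $c_0k_i^2$. Let $\Omega$ be the
disjoint union of the induced $G$-sets $G\times_{G_i}\Delta_i$. It has one
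block of size at most $c_0k_j^2$ for each summand $V_j$, so
$|\Omega|\le c_0\sum_jk_j^2\le c_0k^2$.

The kernel $K$ of this action lies in each $G_i$ and is trivial on $\Delta_i$.
Thus $[K,K]$ is trivial on each chosen summand. Being normal in $G$, it is
trivial on all the summands, and $K$ is abelian.

Finally, the Monster embeds in $GL(196883,\C)$ and has no non-trivial abelian
normal subgroup. Its largest proper subgroup is $2.B$, of index
$97239461142009186000$ (see \cite{At}, \cite{DLP}). So $c_0$ cannot be
reduced.
\end{proof}

\section{Bounds for simple groups}\label{simple}
\setcounter{thm}{0}

In this section we prove Proposition~\ref{cfsg}. By CFSG, $L$ is alternating,
sporadic or of Lie type. We count the Tits group among the sporadic groups.
For any subgroup $1<H<L$ we have
\begin{equation}\label{out}
s(L)\le|\Out(L)|\,|L:H| .
\end{equation}

\subsubsection*{Alternating and sporadic groups}

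If $L=A_n$, then \eqref{out} gives $s(L)\le4n$. This is enough, because
$R_0(A_n)\ge n-2$ for $n\ge9$ \cite[Proposition 5.3.7]{KL}.

For the sporadic groups we use the Atlas \cite{At}. The Monster has
$\Out(L)=1$ and $R_0(L)=196883$, and taking $H=2.B$ in \eqref{out} gives
exactly the required bound. Every other sporadic group has $|\Out(L)|\le2$,
$R_0(L)\ge6$, and a maximal subgroup of index less than $1.4\cdot10^{10}$.
(The largest index needed is $13571955000$, for the Baby Monster.) For these
groups $s(L)<2.8\cdot 10^{10}<36c_0$.

\subsubsection*{Groups of Lie type}

Here we take $H$ to be a proper parabolic subgroup, as in \cite{NP}. The inner,
diagonal and field automorphisms generate a subgroup of index at most $6$ in
$\Aut(L)$ \cite[Theorem 2.5.1]{GLS}, and this subgroup preserves the conjugacy
class of $H$. Hence $s(L)\le6|L:H|$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
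\begin{tabular}{l|l|l|l}
$L$ & $e$ & $R_0(L)\ge$ & $|L:H|\le$\\ \hline
$PSL(n,q)$, $n\ge2$ & $n-1$ & $(q^{n-1}-1)/2$ & $2q^{n-1}$\\
$PSU(n,q)$, $n\ge3$ & $n-1$ & $(q^n-q)/(q+1)$ & $2q^{2n-2}$\\
$PSp(2n,q)$, $n\ge2$ & $n$ & $(q^n-1)/2$ & $2q^{2n-1}$\\
$P\Omega^{\varepsilon}(n,q)$, $n\ge7$ & $n-3$ & $q^{n-3}/2$ & $2q^{n-1}$\\
\hline
${}^2B_2(q)$ & $1$ & $(q-1)\sqrt{q/2}$ & $q^2+1$\\
${}^2G_2(q)$ & $2$ & $q(q-1)$ & $q^3+1$\\
$G_2(q)$ & $3$ & $q(q^2-1)$ & $(q^6-1)/(q-1)$\\
${}^3D_4(q)$ & $5$ & $q^3(q^2-1)$ & $(q^8+q^4+1)(q+1)$\\
${}^2F_4(q)$ & $5$ & $q^4(q-1)\sqrt{q/2}$ & $(q^6+1)(q^3+1)(q+1)$\\
$F_4(q)$ & $8$ & $q^6(q^2-1)$ & $(q^{12}-1)(q^4+1)/(q-1)$\\
$E_6(q)$ & $11$ & $q^9(q^2-1)$ & $(q^9-1)(q^8+q^4+1)/(q-1)$\\
${}^2E_6(q)$ & $11$ & $q^9(q^2-1)$ & $(q^{12}-1)(q^6-q^3+1)(q^4+1)/(q-1)$\\
$E_7(q)$ & $17$ & $q^{15}(q^2-1)$ & $(q^{14}-1)(q^9+1)(q^5+1)/(q-1)$\\
$E_8(q)$ & $29$ & $q^{27}(q^2-1)$ &
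$(q^{30}-1)(q^{12}+1)(q^{10}+1)(q^6+1)/(q-1)$
\end{tabular}
\end{center}

For a classical group, $H$ is the stabiliser of a singular $1$-space in the
natural module (of any $1$-space for $PSL$). The last column then just bounds
the number of all $1$-spaces. For the Suzuki and small Ree groups $H$ is a
Borel subgroup. In the remaining eight rows it is the maximal parabolic
subgroup with Levi factor of type $A_1$, $A_1(q^3)$, ${}^2B_2$, $C_3$, $D_5$,
${}^2A_5$, $E_6$, $E_7$ respectively. In the exceptional rows the last column
is the exact index (compare \cite[Table 4]{GMPS}).

The third column is the theorem of Landazuri and Seitz \cite{LS}, in the form
given in \cite[Table 5.3.A]{KL} and \cite{SZ}. We have weakened some entries so
that each family occupies one row. These bounds hold except possibly when $L$
is one of
\begin{gather*}
PSL(2,4),\ PSL(2,9),\ PSL(3,2),\ PSL(3,4),\ PSU(4,2),\ PSU(4,3),\\
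PSp(6,2),\ P\Omega(7,3),\ P\Omega^+(8,2),\ {}^2B_2(8),\ G_2(3),\ G_2(4),\ F_4(2).
\end{gather*}

In every row the third entry is at least $q^e/4$ and the fourth is at most
$4q^{2e}$. Outside the above list we therefore have
\[
s(L)\le24q^{2e}\le384R_0(L)^2 .
\]
The groups in the list have $q^e\le256$, so for them
$s(L)\le24\cdot256^2<c_0$. This proves Proposition~\ref{cfsg}. \hfill$\square$

\section{Additional remarks}
\setcounter{thm}{0}

If $G$ is soluble, then $t=0$ in the proof of Theorem~\ref{prim} and
Proposition~\ref{cfsg} is never used. The same argument then yields, without
CFSG, an action with abelian kernel on at most $2k^2$ points.

Let us also recall from \cite{NP} how Gowers' question is answered. Suppose
that $G$ has order $n$ and an irreducible character of degree $k\ge2$.
Corollary~\ref{index} provides a proper subgroup of index at most $c_0k^2$.
Kedlaya's construction turns it into a product-free set of size at least
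$cn/(k\sqrt{c_0})$.

\begin{thebibliography}{GMPS}
\footnotesize

\bibitem[At]{At}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
{\it Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem[BS]{BS}
L. Babai and V. T. S\'os, Sidon sets in groups and induced subgraphs of Cayley
graphs, {\it European J. Combin.} {\bf 6} (1985), 101--114.

\bibitem[DLP]{DLP}
H. Dietrich, M. Lee and T. Popiel, The maximal subgroups of the Monster,
{\it Adv. Math.} {\bf 469} (2025), Paper No. 110214.

\bibitem[GLS]{GLS}
D. Gorenstein, R. Lyons and R. Solomon, {\it The classification of the finite
simple groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem[Gow]{Gow}
W. T. Gowers, Quasirandom groups, {\it Combin. Probab. Comput.} {\bf 17}
(2008), 363--387.

\bibitem[Gr]{Gr}
R. L. Griess, Jr., Automorphisms of extra special groups and nonvanishing
degree 2 cohomology, {\it Pacific J. Math.} {\bf 48} (1973), 403--422.

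\bibitem[GMPS]{GMPS}
S. Guest, J. Morris, C. E. Praeger and P. Spiga, On the maximum orders of
elements of finite almost simple groups and primitive permutation groups,
{\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 7665--7694.

\bibitem[Is]{Is}
I. M. Isaacs, {\it Character theory of finite groups}, Academic Press,
New York, 1976.

\bibitem[Ke]{Ke}
K. S. Kedlaya, Product-free subsets of groups, {\it Amer. Math. Monthly}
{\bf 105} (1998), 900--906.

\bibitem[KL]{KL}
P. B. Kleidman and M. W. Liebeck, {\it The subgroup structure of the finite
classical groups}, LMS Lecture Note Series 129, Cambridge University Press,
1990.

\bibitem[LS]{LS}
V. Landazuri and G. M. Seitz, On the minimal degrees of projective
representations of the finite Chevalley groups, {\it J. Algebra} {\bf 32}
(1974), 418--443.

\bibitem[Le]{Le}
C.-Y. Lee, Embedding the $n$-qubit projective Clifford group into a symmetric
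group, arXiv:2410.10590.

\bibitem[NP]{NP}
N. Nikolov and L. Pyber, Product decompositions of quasirandom groups and a
Jordan type theorem, {\it J. Eur. Math. Soc.} {\bf 13} (2011), 1063--1077.
Numbering as in arXiv:math/0703343.

\bibitem[Ro]{Ro}
G. R. Robinson, Bounding the order of complex linear groups and permutation
groups with selected composition factors, arXiv:2303.06011.

\bibitem[SZ]{SZ}
G. M. Seitz and A. E. Zalesskii, On the minimal degrees of projective
representations of the finite Chevalley groups, II, {\it J. Algebra}
{\bf 158} (1993), 233--243.

\end{thebibliography}
\end{document}
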